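\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\newcommand{\TT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\underline H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Mokobodzki estimates]{Sharp Mokobodzki Estimates for Optional Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H10; Secondary 60G40, 60G07}
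\keywords{Mokobodzki condition; optional barriers; mean variation; best constants; Snell envelope}

\begin{abstract}
We estimate the least size of a semimartingale lying between two optional barriers, with no regularity of paths. If the barriers meet at the terminal time, the least expected variation of the drift equals the mean co-variation $\Var_1(L,U)$, and for $1<p<\infty$ the least $L^p$-norm of this variation obeys two-sided bounds with the optimal constants $1/p$ and $p$. For general barriers we characterize the least $\HH^p$-norm, with constants $p+O(1)$, and also the least norm in the classical space $\mathcal H^1$. This corrects and strengthens a theorem of Klimsiak and Rzymowski, which we show to be false without a terminal condition.
\end{abstract}

\maketitle

\section{Introduction}

Two barriers $L\le U$ satisfy the Mokobodzki condition if some semimartingale with prescribed integrability stays between them. This is the standard hypothesis for Dynkin games and for backward stochastic differential equations (BSDEs) with two reflecting barriers, where the norm of that semimartingale enters the a priori estimates. One would therefore like to read off from $L$ and $U$ how small this norm can be.

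We treat this question for arbitrary optional barriers. For a semimartingale $X=X_0+A^X+M$ with predictable drift $A^X$, put
\[
\|X\|_{\HH^p}:=\|X\|_{\mathcal S^p}+\big\||A^X|_T\big\|_p\quad(p>1),\qquad
\|X\|_{\HH^1}:=\|X\|_{\mathcal D^1}+\E|A^X|_T.
\]
We also use the stronger, classical norm $\|X\|_{\mathcal H^1}:=\|X\|_{\mathcal S^1}+\E|A^X|_T$. For a partition $\pi=\{0=\tau_0\le\dots\le\tau_n=T\}$ by stopping times, let
\begin{equation}\label{eq.V}
V_\pi:=\sum_{i=0}^{n-1}d(\tau_i,\tau_{i+1}),\qquad
d(\sigma,\tau):=[\E_\sigma L_\tau-U_\sigma]^++[L_\sigma-\E_\sigma U_\tau]^+,
\end{equation}
where $\E_\sigma:=\E(\,\cdot\,|\mathcal F_\sigma)$. The mean co-variation is $\Var_p(L,U):=\sup_\pi\E V_\pi^p$.

Klimsiak and Rzymowski \cite[Theorem 4.1]{KR} state that, for c\`adl\`ag barriers and $p>1$,
\begin{equation}\label{eq.KR}
\inf_{L\le X\le U}\|X\|_{\HH^p}\le C_p\big(\|L^+\|_{\mathcal S^p}+\|U^-\|_{\mathcal S^p}+[\Var_p(L,U)]^{1/p}\big)
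\end{equation}
with an unspecified $C_p$, and give a similar bound with $\mathcal D^1$-norms for $p=1$. In this generality the statement is false for every $p\ge1$. If $Z$ is a martingale, the barriers $L=Z\wedge1$ and $U=Z\vee(-1)$ have $\Var_p(L,U)=0$ and $L^+,U^-\le1$. Yet for suitable Brownian $Z$ the left side of \eqref{eq.KR} is arbitrarily large, and a variant makes it infinite (Proposition \ref{prop.counter}).

The barriers have to be closed at time $T$. Let
\[
\xi:=L_T^+-U_T^-
\]
be the point of $[L_T,U_T]$ nearest to zero, and let $\widehat L,\widehat U$ be $L,U$ with both terminal values replaced by $\xi$. For $p\ge1$ set
\begin{align*}
N_p&:=\|L^+\|_{\mathcal S^p}+\|U^-\|_{\mathcal S^p}+[\Var_p(\widehat L,\widehat U)]^{1/p},\\
N_{\mathcal D}&:=\|L^+\|_{\mathcal D^1}+\|U^-\|_{\mathcal D^1}+\Var_1(\widehat L,\widehat U).
\end{align*}
Our main result, Theorem \ref{th.two}, has two parts. First, if $L_T=U_T$, then
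\begin{gather}
\inf_{L\le X\le U}\E|A^X|_T=\Var_1(L,U),\label{eq.exact}\\
\frac1p[\Var_p(L,U)]^{1/p}\le\inf_{L\le X\le U}\big\||A^X|_T\big\|_p\le pN_p,\qquad 1<p<\infty.\label{eq.drift}
\end{gather}
Both constants in \eqref{eq.drift} are optimal. Second, for general barriers,
\begin{align}
\tfrac12N_{\mathcal D}&\le\inf_{L\le X\le U}\|X\|_{\HH^1}\le N_{\mathcal D},\label{eq.D}\\
\tfrac13N_1&\le\inf_{L\le X\le U}\|X\|_{\mathcal H^1}\le3N_1,\label{eq.H1}\\
\tfrac1{p+2}N_p&\le\inf_{L\le X\le U}\|X\|_{\HH^p}\le c_pN_p,\qquad 1<p<\infty,\label{eq.Hp}
\end{align}
where
\[
c_p:=p+\min\Big\{\frac p{p-1},\,2p+1\Big\}<p+4.
\]
Both constants in \eqref{eq.D} and the upper constant in \eqref{eq.H1} are optimal. We do not find the exact best constants in \eqref{eq.Hp}. We show that the best replacement for $c_p$ lies in $[p+1,c_p]$, and that the best replacement for $p+2$ lies in $[p,p+2]$.

In particular, the $\HH^p$-Mokobodzki condition for $p>1$ is equivalent to $N_p<\infty$, and the $\mathcal H^1$-condition is equivalent to $N_1<\infty$. The semimartingales that we construct do not depend on $p$, and they are c\`adl\`ag when the barriers are right-continuous. One of them has the smallest possible supremum on every path. The estimates extend to all moderate convex functions, and the upper bounds fail for $0<p<1$ and for $p=\infty$.

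The functional $\Var_2$ originates with Pham and Zhang \cite{PZ}, who worked in a Brownian filtration. Their proof had a gap at the terminal time, which the correction \cite{PZc} repairs by requiring $L_T=U_T$. The closing of the barriers is taken from there, and Proposition \ref{prop.counter} shows that some such change is unavoidable. The proof in \cite{KR} has a similar gap. In the derivation of (4.11) there, the last of a sequence of random intervals is treated separately, although it is not known at the left endpoint of an interval whether it is the last. The lower bounds of \cite{KR} are unaffected. When $L_T=U_T$, our results contain \eqref{eq.KR}. In that case they also remove all path regularity, turn the drift estimate for $p=1$ into an identity, give the best constants for the drift, and reach $\mathcal H^1$.

We start from Bismut's pair of coupled Snell envelopes \cite{Bismut}. Its link with the Mokobodzki condition is well known, also for irregular barriers \cite{CK,KQC,GIOQ}, and so is its link with optimal switching \cite{Martyr}. A discrete-time form of \eqref{eq.exact} is implicit in the work of K\"uhn and Molitor \cite[Section 2]{KM}. The main new step is that a partition which is nearly optimal in \eqref{eq.exact} controls the potential of the drift at all stopping times at once. The Garsia--Neveu lemma then gives all the $L^p$ bounds. No results on reflected BSDEs are needed.

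\section{Setting and notation}

The space $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfies the usual conditions, $T>0$ is finite, and $\TT$ is the family of $[0,T]$-valued stopping times. Inequalities between processes hold up to evanescent sets. For an optional process $X$ and $p\ge1$ we write
\[
X^*:=\sup_{t\le T}|X_t|,\qquad\|X\|_{\mathcal S^p}:=\|X^*\|_p,\qquad\|X\|_{\mathcal D^1}:=\sup_{\tau\in\TT}\E|X_\tau|.
\]

The space $\HH^1$ consists of the optional processes of class (D) of the form $X=X_0+A^X+M$. Here $M$ is a c\`adl\`ag local martingale, $A^X$ is predictable and not necessarily right-continuous, $A^X_0=M_0=0$, and the total variation $|A^X|_T$ is integrable. The decomposition is unique, and $M$ is of class (D), hence a martingale. For c\`adl\`ag $X$ it is the usual canonical decomposition. All infima over $L\le X\le U$ are taken in $\HH^1$, with $\inf\emptyset=\infty$.

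Throughout, $L\le U$ are real-valued optional processes such that $L^+$ and $U^-$ are of class (D). This is necessary for an element of $\HH^1$ to lie between them, and it makes \eqref{eq.V} well defined and integrable. We put
\[
a_t:=\sup_{s\le t}L_s^+,\qquad b_t:=\sup_{s\le t}U_s^-,\qquad\Theta:=a_T+b_T.
\]
The processes $a,b$ are optional, by the debut theorem. Note that $L\le\widehat L\le\widehat U\le U$, $\widehat L^+=L^+$ and $\widehat U^-=U^-$.

The two expressions in brackets in \eqref{eq.V} have a nonpositive sum, so at most one of them is positive. Let $h(\sigma,\tau)$ be $1$ if the first is positive, $-1$ if the second is, and $0$ otherwise. If $X\in\HH^1$ and $L\le X\le U$, then for $\sigma\le\tau$
\begin{equation}\label{eq.basic}
d(\sigma,\tau)\le h(\sigma,\tau)\,\E_\sigma(X_\tau-X_\sigma)=h(\sigma,\tau)\,\E_\sigma(A^X_\tau-A^X_\sigma).
\end{equation}
In particular,
\begin{equation}\label{eq.easy}
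\Var_1(L,U)\le\E|A^X|_T.
\end{equation}

A strong supermartingale is an optional process $J$ such that $J_\tau$ is integrable and $\E_\sigma J_\tau\le J_\sigma$ for all $\sigma\le\tau$ in $\TT$. We use two classical facts; see \cite[Appendix I]{DM} and \cite{EK,Mertens}.

\begin{enumerate}
\item[(S)] Let $\phi$ be optional, with $\phi^+$ of class (D) and $\phi_T\ge0$. There is a smallest nonnegative strong supermartingale $\R\phi\ge\phi$. It is of class (D), $(\R\phi)_T=\phi_T$, and $\E(\R\phi)_\sigma=\sup_{\tau\ge\sigma}\E\phi_\tau$ for $\sigma\in\TT$.
\item[(M)] Every strong supermartingale has the form $J=J_0+M-K$, where $M$ is a c\`adl\`ag local martingale, $K$ is predictable and increasing, and $M_0=K_0=0$. If $J\ge0$, then $\E K_T\le\E J_0$. If $J$ is of class (D), then $M$ is a martingale. The process of right limits $J_+$, with $J_{T+}:=J_T$, is a c\`adl\`ag supermartingale, and $J_+\le J$.
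\end{enumerate}

Finally, for $1\le p<\infty$ let $\mathcal C_p$ be the class of functions $\Phi(x)=\int_0^x\varphi(y)\,dy$, where $\varphi$ is finite, nondecreasing and left-continuous, $\varphi(0)=0$, and $x\varphi(x)\le p\Phi(x)$. It contains $x^p$.

\section{Preliminary estimates}

The first lemma is the Garsia--Neveu lemma (see \cite[Chapter VI]{DM}). We need it without right-continuity and with an error that is small only in $L^1$, so we give the proof.

\begin{lemma}\label{lem.GN}
Let $K$ be predictable and increasing, with $K_0=0$ and $\E K_T<\infty$. Let $\eta_n,e_n\ge0$ be integrable random variables with $\E e_n\to0$ and
\[
\E_\sigma(K_T-K_\sigma)\le\E_\sigma(\eta_n+e_n),\qquad\sigma\in\TT,\ n\ge1.
\]
Then $\E\Phi(K_T)\le\sup_n\E\Phi(p\eta_n)$ for every $\Phi\in\mathcal C_p$.
\end{lemma}

\begin{proof}
Fix $\lambda\ge0$ and let $\rho:=\inf\{t\le T:K_t>\lambda\}$. Let $\rho':=\rho$ on $\{\rho\le T,\,K_\rho>\lambda\}$ and $\rho':=\infty$ elsewhere. The graph of $\rho'$ is the predictable set $\{K>\lambda\}\cap[\![0,\rho]\!]$, and $\rho'>0$. Hence $\rho'$ is announced by stopping times $\rho_k'$. For $\sigma_k:=\rho\wedge\rho_k'\wedge T$ we have $K_{\sigma_k}\le\lambda$ and $\{\sigma_k<T\}\downarrow\{K_T>\lambda\}$. Therefore
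\[
\E(K_T-\lambda)^+\le\E\big[(K_T-K_{\sigma_k})\one_{\{\sigma_k<T\}}\big]\le\E\big[(\eta_n+e_n)\one_{\{\sigma_k<T\}}\big],
\]
and the right side tends to $\E[(\eta_n+e_n)\one_{\{K_T>\lambda\}}]$.

Replacing $\varphi$ by $\varphi(\cdot\wedge m)$ preserves $\mathcal C_p$. By monotone convergence we may thus assume that $\varphi$ is bounded. Integration against $d\varphi(\lambda)$ gives
\[
\E\Phi(K_T)\le\E[\varphi(K_T)\eta_n]+\|\varphi\|_\infty\E e_n.
\]
By convexity,
\[
\Phi(p\eta_n)\ge\Phi(K_T)+\varphi(K_T)(p\eta_n-K_T)\ge p\varphi(K_T)\eta_n-(p-1)\Phi(K_T).
\]
Hence $\E\Phi(p\eta_n)\ge\E\Phi(K_T)-p\|\varphi\|_\infty\E e_n$, and we let $n\to\infty$.
\end{proof}

A special case is the following classical inequality. Its constant is known to be sharp \cite{Wang}.

\begin{lemma}\label{lem.conv}
Let $\pi=(\tau_i)$ be a partition, and let $\delta_i\ge0$ be integrable, with $\delta_i=0$ on $\{\tau_i=T\}$. Then $\E\Phi(\sum_i\E_{\tau_i}\delta_i)\le\E\Phi(p\sum_i\delta_i)$ for $\Phi\in\mathcal C_p$.
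\end{lemma}

\begin{proof}
Apply Lemma \ref{lem.GN} with $K_t=\sum_i\one_{\{\tau_i<t\}}\E_{\tau_i}\delta_i$, $\eta_n=\sum_i\delta_i$ and $e_n=0$.
\end{proof}

The next lemma merges two overlapping families of intervals into one partition.

\begin{lemma}\label{lem.net}
If $\rho_1\le\dots\le\rho_{2n}$ and $\rho_1'\le\dots\le\rho_{2n}'$ belong to $\TT$, then
\begin{equation}\label{eq.net}
\E\sum_{k=1}^n\big[(L_{\rho_{2k-1}}-U_{\rho_{2k}})+(L_{\rho'_{2k}}-U_{\rho'_{2k-1}})\big]\le\Var_1(L,U).
\end{equation}
\end{lemma}

\begin{proof}
Put $H_{0-}:=0$ and
\[
H_t:=\sum_{k=1}^n\big(\one_{\{\rho'_{2k-1}\le t<\rho'_{2k}\}}-\one_{\{\rho_{2k-1}\le t<\rho_{2k}\}}\big).
\]
This is an adapted right-continuous step process with values in $\{-1,0,1\}$. It has at most $4n$ jumps, and $H_T=0$. For each $t$, the number of terms $-U_t$ in \eqref{eq.net} minus the number of terms $L_t$ equals $\Delta H_t$. Discarding pairs $L_t-U_t\le0$, we bound the sum in \eqref{eq.net} by
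\[
\sum_{t\le T}\big[(\Delta H_t)^-L_t-(\Delta H_t)^+U_t\big].
\]
Let $\tau_0:=0$, and let $\tau_{i+1}$ be the first jump time of $H$ after $\tau_i$, or $T$ if there is none. No jump of $H$ joins two nonzero values of the same sign, so the last sum equals
\[
\sum_{i=0}^{4n}\big[H_{\tau_i}^+(L_{\tau_{i+1}}-U_{\tau_i})+H_{\tau_i}^-(L_{\tau_i}-U_{\tau_{i+1}})\big].
\]
The $i$th term has an integrable positive part, and its conditional expectation given $\mathcal F_{\tau_i}$ is at most $d(\tau_i,\tau_{i+1})$.
\end{proof}

\section{The sharp Mokobodzki estimates}

\begin{theorem}\label{th.main}
Assume that $L_T=U_T$ and $\Var_1(L,U)<\infty$.
\begin{enumerate}
\item[(i)] There is $Y\in\HH^1$ such that $L\le Y\le U$,
\begin{equation}\label{eq.Y}
-\R(U^-)\le Y\le\R(L^+)\qquad\text{and}\qquad\E|A^Y|_T=\Var_1(L,U).
\end{equation}
\item[(ii)] If $\E\Theta<\infty$, then for all $p\ge1$ and $\Phi\in\mathcal C_p$,
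\[
\E\Phi(|A^Y|_T)\le\sup_\pi\E\Phi\big(p(\Theta+V_\pi)\big).
\]
\item[(iii)] If $\E\Theta<\infty$, then $X:=(Y\wedge a)\vee(-b)$ belongs to $\HH^1$, lies between $L$ and $U$, and satisfies $X^*=a_T\vee b_T$. Moreover, for all $p\ge1$ and $\Phi\in\mathcal C_p$,
\[
\E|A^X|_T\le\Var_1(L,U)+2\E\Theta,\qquad\E\Phi(|A^X|_T)\le\sup_\pi\E\Phi\big(p(3\Theta+V_\pi)\big).
\]
\end{enumerate}
If $L$ and $U$ are right-continuous, then $Y$ and $X$ are c\`adl\`ag.
\end{theorem}

\begin{proof}
{\bf Step 1.} We construct $Y$. The variable $\xi=L_T=U_T$ is integrable. Let $\mu$ be the c\`adl\`ag martingale closed by $\xi$, and put $l:=L-\mu$, $u:=U-\mu$. Define $J^0=I^0=0$ and
\[
J^{n+1}:=\R(l+I^n),\qquad I^{n+1}:=\R(J^n-u).
\]
By (S) and induction, these processes are of class (D), vanish at $T$, and increase with $n$. Let $\varepsilon>0$. Applying the formula in (S) $2n$ times, we find stopping times $\rho_1\le\dots\le\rho_{2n}$ and $\rho'_1\le\dots\le\rho'_{2n}$ such that
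\[
\E J_0^{2n}\le\varepsilon+\E\sum_{k=1}^n(l_{\rho_{2k-1}}-u_{\rho_{2k}}),\qquad
\E I_0^{2n}\le\varepsilon+\E\sum_{k=1}^n(l_{\rho'_{2k}}-u_{\rho'_{2k-1}}).
\]
The martingale $\mu$ cancels in these expectations. Hence $\E(J_0^{2n}+I_0^{2n})\le\Var_1(L,U)$ by Lemma \ref{lem.net}. The increasing limits $J$ and $I$ are therefore nonnegative strong supermartingales, finite by the section theorem, and
\begin{equation}\label{eq.JI}
J\ge l+I,\qquad I\ge J-u,\qquad\E(J_0+I_0)\le\Var_1(L,U).
\end{equation}
Thus $Y:=\mu+J-I$ lies between $L$ and $U$.

The strong supermartingale $\R(L^+)-\mu$ dominates $l$. It is nonnegative because its terminal value is. Consequently $J^{n+1}\le\R(L^+)-\mu+I^n$, and in the limit $Y\le\R(L^+)$. Symmetrically, $Y\ge-\R(U^-)$. In particular $Y$ is of class (D).

Let $K^-$ and $K^+$ be the increasing processes given by (M) for $J$ and $I$, respectively, and put $K:=K^++K^-$. Then $Y\in\HH^1$ with $A^Y=K^+-K^-$. By \eqref{eq.easy} and \eqref{eq.JI},
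\begin{equation}\label{eq.K}
\Var_1(L,U)\le\E|A^Y|_T\le\E K_T\le\E(J_0+I_0)\le\Var_1(L,U).
\end{equation}
This proves (i).

If the barriers are right-continuous, then $(J_+,I_+)$ also satisfies the first two inequalities in \eqref{eq.JI}. By induction $J^n\le J_+$ and $I^n\le I_+$ for all $n$. Hence $J=J_+$ and $I=I_+$, so $Y$ is c\`adl\`ag. The same then holds for $a$, $b$ and $X$.

{\bf Step 2.} Assume from now on that $\E\Theta<\infty$, and write $A:=A^Y$. We claim that for each partition $\pi$ there is a random variable $e_\pi\ge0$ such that
\begin{equation}\label{eq.key}
\E_\sigma(K_T-K_\sigma)\le\E_\sigma(\Theta+V_\pi+e_\pi)\quad\text{for all }\sigma\in\TT,
\end{equation}
and $\E e_\pi\le2(\Var_1(L,U)-\E V_\pi)$.

Let $\Delta_i$ denote the increment from $\tau_i$ to $\tau_{i+1}$, and put $h_i:=h(\tau_i,\tau_{i+1})$, $d_i:=d(\tau_i,\tau_{i+1})$. By \eqref{eq.basic},
\[
d_i\le\E_{\tau_i}(h_i\Delta_iA)\le\E_{\tau_i}\Delta_iK.
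\]
Define
\[
e':=\sum_i(\Delta_iK-h_i\Delta_iA),\qquad e'':=\sum_i(\E_{\tau_i}\Delta_iK-d_i),\qquad e_\pi:=e'+e''.
\]
All the summands are nonnegative. Each of $e'$, $e''$ has expectation at most $\E K_T-\E V_\pi$, so the bound on $\E e_\pi$ follows from \eqref{eq.K}.

Fix $\sigma\in\TT$. On $\{\sigma=T\}$ there is nothing to prove. We work on the $\mathcal F_\sigma$-measurable set $\{\tau_i\le\sigma<\tau_{i+1}\}$, on which $h_i$ is known at time $\sigma$. The paths of $K-h_iA$ are increasing, so
\[
\E_\sigma(K_{\tau_{i+1}}-K_\sigma)\le h_i\E_\sigma(A_{\tau_{i+1}}-A_\sigma)+\E_\sigma e'
=h_i(\E_\sigma Y_{\tau_{i+1}}-Y_\sigma)+\E_\sigma e'.
\]
By \eqref{eq.Y} and the minimality in (S),
\begin{equation}\label{eq.range}
-\E_tb_T\le Y_t\le\E_ta_T,\qquad t\in[0,T].
\end{equation}
Thus $Y_\sigma$ and $\E_\sigma Y_{\tau_{i+1}}$ both lie in the interval $[-\E_\sigma b_T,\E_\sigma a_T]$, whose length is $\E_\sigma\Theta$. Hence
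\[
\E_\sigma(K_{\tau_{i+1}}-K_\sigma)\le\E_\sigma(\Theta+e').
\]
For $j>i$ we have $\tau_j>\sigma$ on our set, and so
\[
\E_\sigma(K_T-K_{\tau_{i+1}})=\E_\sigma\sum_{j>i}\E_{\tau_j}\Delta_jK\le\E_\sigma(V_\pi+e'').
\]
Adding the last two inequalities gives \eqref{eq.key}.

Choose partitions $\pi_n$ with $\E V_{\pi_n}\to\Var_1(L,U)$. Then $\E e_{\pi_n}\to0$, and Lemma \ref{lem.GN} with $\eta_n=\Theta+V_{\pi_n}$ yields (ii).

{\bf Step 3.} We prove (iii). Since $L\le a$ and $-b\le U$, we have $L\le X\le U$. Clearly $X^*\le a_T\vee b_T$, and the reverse inequality holds for every process between the barriers. Put
\begin{align*}
S^1&:=(Y-a)^++K^-+a+b=\max(Y+K^-,\,a+K^-)+b,\\
S^2&:=(Y+b)^-+K^++a+b=\max(-Y+K^+,\,b+K^+)+a.
\end{align*}
The processes $Y+K^-$ and $-Y+K^+$ are strong submartingales, and $a,b,K^\pm$ are increasing. Hence $S^1$ and $S^2$ are strong submartingales of class (D). Moreover,
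\[
X=Y-(Y-a)^++(Y+b)^-=(Y-A)+S^2-S^1,
\]
where $Y-A$ is a martingale. Let $C$ be the sum of the increasing processes given by (M) for $-S^1$ and $-S^2$. Then $X\in\HH^1$ and $|A^X|_T\le C_T$.

The processes $(Y-a)^+$ and $(Y+b)^-$ are nonnegative, and they vanish at $T$ because $-b_T\le\xi\le a_T$. Therefore
\[
\E_\sigma(C_T-C_\sigma)=\E_\sigma\big[(S^1+S^2)_T-(S^1+S^2)_\sigma\big]\le\E_\sigma(K_T-K_\sigma+2\Theta).
\]
Taking $\sigma=0$ and using \eqref{eq.K} gives the first estimate in (iii). The second follows from \eqref{eq.key} and Lemma \ref{lem.GN}, applied to $C$ with $\eta_n=3\Theta+V_{\pi_n}$.
\end{proof}

For the converse we adapt the argument of \cite[Proposition 4.2]{KR}. Let $\widehat V_\pi$ be the sum \eqref{eq.V} for the pair $\widehat L,\widehat U$.

\begin{proposition}\label{prop.lower}
If $X\in\HH^1$ and $L\le X\le U$, then $|X_T-\xi|\le|X_T|$, and for $\Phi\in\mathcal C_p$,
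\[
\sup_\pi\E\Phi(\widehat V_\pi)\le\E\Phi\big(p(|A^X|_T+|X_T-\xi|)\big).
\]
\end{proposition}

\begin{proof}
The first assertion holds because $\xi$ lies between $0$ and $X_T$. The process equal to $X$ on $[0,T)$ and to $\xi$ at $T$ lies between $\widehat L$ and $\widehat U$. Hence the $i$th term of $\widehat V_\pi$ is at most $\E_{\tau_i}\delta_i$, where
\[
\delta_i:=|A^X_{\tau_{i+1}}-A^X_{\tau_i}|+|X_T-\xi|\one_{\{\tau_i<\tau_{i+1}=T\}}.
\]
Since $\sum_i\delta_i\le|A^X|_T+|X_T-\xi|$, Lemma \ref{lem.conv} applies.
\end{proof}

\begin{theorem}\label{th.two}
Let $L\le U$ be optional, with $L^+$ and $U^-$ of class \textnormal{(D)}. Then \eqref{eq.D}, \eqref{eq.H1} and \eqref{eq.Hp} hold. If $L_T=U_T$, then \eqref{eq.exact} and \eqref{eq.drift} hold as well, and the infimum in \eqref{eq.exact} is attained when it is finite. If the barriers are right-continuous, the same statements hold with the infima restricted to c\`adl\`ag processes.
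\end{theorem}

\begin{proof}
For the upper bounds we may assume that the right side is finite. Then $\Var_1(\widehat L,\widehat U)<\infty$. Let $Y$ and $X$ be given by Theorem \ref{th.main} for $\widehat L,\widehat U$. They lie between $L$ and $U$.

By \eqref{eq.Y} and (S), $\|Y\|_{\mathcal D^1}\le\|L^+\|_{\mathcal D^1}+\|U^-\|_{\mathcal D^1}$. Together with \eqref{eq.Y} and \eqref{eq.easy}, this gives \eqref{eq.exact} and the upper bound in \eqref{eq.D}. Part (iii) gives
\[
\|X\|_{\mathcal H^1}\le3\E\Theta+\Var_1(\widehat L,\widehat U)\le3N_1.
\]
Let $p>1$. Part (ii) with $\Phi(x)=x^p$ gives $\||A^Y|_T\|_p\le pN_p$. By \eqref{eq.range} and Doob's inequality, $\|Y\|_{\mathcal S^p}\le\frac p{p-1}N_p$. Part (iii) gives $\|X\|_{\HH^p}\le(3p+1)N_p$. The better of $Y$ and $X$ thus has norm at most $c_pN_p$.

For the lower bounds, let $X\in\HH^1$ be any process between the barriers. For $p\ge1$, Proposition \ref{prop.lower} gives
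\begin{equation}\label{eq.low}
[\Var_p(\widehat L,\widehat U)]^{1/p}\le p\big\||A^X|_T\big\|_p+p\|X_T-\xi\|_p.
\end{equation}
If $L_T=U_T$, the last term vanishes and we obtain \eqref{eq.drift}. In general it is at most $p\|X\|_{\mathcal S^p}$. Since $L^+,U^-\le|X|$, the lower bounds in \eqref{eq.H1} and \eqref{eq.Hp} follow.

Finally, let $A^X=A^\uparrow-A^\downarrow$ be the Jordan decomposition. From $X_\tau=\E_\tau(X_T-A^X_T+A^X_\tau)$ we get
\[
\E L_\tau^+\le\E X_T^++\E A_T^\downarrow,\qquad\E U_\tau^-\le\E X_T^-+\E A_T^\uparrow.
\]
With \eqref{eq.low} for $p=1$, this gives $N_{\mathcal D}\le2(\E|X_T|+\E|A^X|_T)\le2\|X\|_{\HH^1}$.
\end{proof}

\begin{remark}
Closing the barriers increases $d(\sigma,\tau)$ by at most $\E_\sigma[(U_T-L_T)\one_{\{\sigma<\tau=T\}}]$. By Lemma \ref{lem.conv},
\[
[\Var_p(\widehat L,\widehat U)]^{1/p}\le[\Var_p(L,U)]^{1/p}+p\|U_T-L_T\|_p.
\]
So the estimates of \cite{KR} become true if $\|U_T-L_T\|_p$ is added to their right sides. The qualitative criterion stated there is valid whenever $U_T-L_T\in L^p$.
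\end{remark}

\section{A counterexample and optimality of the constants}

\begin{proposition}\label{prop.counter}
Let $\mathbb F$ be the augmented filtration of a Brownian motion $B$, and let $\gamma>0$ be a finite $\mathcal F_{T/2}$-measurable random variable. Put
\[
Z_t:=\gamma(B_t-B_{t\wedge T/2}),\qquad L:=Z\wedge1,\qquad U:=Z\vee(-1).
\]
Then $L,U$ are continuous, $L^+,U^-\le1$, and $\Var_p(L,U)=0$ for all $p\ge1$. Every $X\in\HH^1$ between $L$ and $U$ satisfies
\[
\|X\|_{\HH^1}\ge\E\gamma\cdot\E|B_{T/2}|-1.
\]
\end{proposition}

Since $\|X\|_{\HH^p}\ge\|X\|_{\HH^1}$, large constant $\gamma$ contradict \eqref{eq.KR} and its version for $p=1$. If $\E\gamma=\infty$, no element of $\HH^1$ lies between the barriers at all.

\begin{proof}
Let $\sigma\le\tau$ and $\sigma':=\sigma\vee(T/2)$. Optional sampling on each of the $\mathcal F_{\sigma'}$-measurable sets $\{\gamma\le m\}$ gives $\E_{\sigma'}L_\tau\le Z_{\sigma'}=Z_\sigma$. Hence $\E_\sigma L_\tau\le Z_\sigma\le U_\sigma$. Symmetrically $\E_\sigma U_\tau\ge L_\sigma$, so $d(\sigma,\tau)=0$.

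Let $\beta_0:=0$ and
\[
\alpha_k:=\inf\{t\ge\beta_{k-1}:|Z_t|=1\}\wedge T,\qquad\beta_k:=\inf\{t\ge\alpha_k:Z_t=0\}\wedge T.
\]
Put $g_k:=Z_{\alpha_k}\one_{\{\alpha_k<T\}}\in\{-1,0,1\}$ and $\nu:=\#\{k:\alpha_k<T\}$. Any $X$ between the barriers equals $Z$ wherever $|Z|\le1$. Thus $g_k(X_{\alpha_k}-X_{\beta_k})=1$ if $\beta_k<T$. For at most one $k$ we have $\alpha_k<\beta_k=T$, and then this expression is at least $1-|X_T|$. Summing over $k\le n$, taking expectations and letting $n\to\infty$, we get
\[
\E\nu\le\E|X_T|+\E|A^X|_T\le\|X\|_{\HH^1}.
\]
On the other hand,
\[
\sum_kg_k(Z_{\beta_k}-Z_{\alpha_k})\ge|Z_T|-1-\nu.
\]
Indeed, the sum equals $|Z_T|-\nu$ if $\alpha_k<\beta_k=T$ for some $k$. Otherwise it equals $-\nu$, and $|Z_T|\le1$. The sum is $\gamma$ times the integral of a bounded predictable process against $B$ over $[T/2,T]$. So it has mean zero on each set $\{\gamma\le m\}$. Hence $\E\nu\ge\E|Z_T|-1$.
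\end{proof}

In the next result, optimality refers to constants valid on all filtered probability spaces.

\begin{proposition}\label{prop.sharp}
The following hold already for bounded c\`adl\`ag barriers.
\begin{enumerate}
\item[(i)] For $1<p<\infty$, both constants in \eqref{eq.drift} are optimal. In \eqref{eq.Hp}, $c_p$ cannot be replaced by a number less than $p+1$, nor $p+2$ by a number less than $p$.
\item[(ii)] Both constants in \eqref{eq.D} and the upper constant in \eqref{eq.H1} are optimal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta$ be a standard exponential variable, and let $\mathbb F$ be the augmented filtration of $\one_{\{\zeta\le t\}}$. In this filtration each $\tau\in\TT$ satisfies $\tau\wedge\zeta=t\wedge\zeta$ for a constant $t\in[0,T]$. Predictable processes are deterministic on $[\![0,\zeta]\!]$, and optional processes are deterministic on $[\![0,\zeta[\![$; see \cite{Del}. We shall let $T\to\infty$, which is harmless by a linear change of time.

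{\bf Step 1.} The upper constants in (i). Let $q:=p/(p-1)$ and
\[
\xi:=e^{\zeta/p}\one_{\{\zeta\le T\}}+qe^{T/p}\one_{\{\zeta>T\}}.
\]
Then $\E\xi^p=T+q^p$ and $\E(\xi\,|\,\zeta>t)=qe^{t/p}$ for $t<T$. Put $L_t=-qe^{2T}$, $U_t=0$ for $t<\zeta\wedge T$, and $L_t=U_t=\xi$ for $t\ge\zeta\wedge T$.

Given $\pi$, write $\tau_i\wedge\zeta=t_i\wedge\zeta$. The term $d(\tau_i,\tau_{i+1})$ vanishes unless $t_i<T$ and $\zeta>t_i$. In that case it equals $[\E(L_{\tau_{i+1}}\,|\,\zeta>t_i)]^+$. If $t_{i+1}<T$, this conditional expectation is at most $qe^{t_i/p}-qe^{2T}e^{-T}\le0$. If $t_{i+1}=T$, it equals $qe^{t_i/p}$. Hence $V_\pi=qe^{t/p}\one_{\{\zeta>t\}}$ for a single $t<T$, and $\|V_\pi\|_p=q$. Thus
\[
N_p=(T+q^p)^{1/p}+q\sim T^{1/p}\qquad(T\to\infty).
\]

Let $X\in\HH^1$ lie between the barriers. It is constant from $\zeta\wedge T$ on, and hence so is $A^X$. Therefore $|A^X|_t=k(t\wedge\zeta)$ for a deterministic increasing function $k$. Put $\kappa:=|A^X|_T$. For $t<T$,
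\[
\E\big[(\kappa-k(t))\one_{\{\zeta>t\}}\big]\ge\E\big[(\xi-X_t)\one_{\{\zeta>t\}}\big]\ge qe^{-t/q}.
\]
Multiply by $q^{-1}e^{t/q}$ and integrate over $[0,T]$. Since $\zeta$ has density $e^{-t}$, this gives
\[
T\le\E\Big[\kappa\Big(e^{(\zeta\wedge T)/q}-1-q^{-1}e^{\zeta/q}\one_{\{\zeta\le T\}}\Big)\Big]\le\E[\kappa\psi],
\]
where $\psi:=p^{-1}e^{\zeta/q}\one_{\{\zeta\le T\}}+e^{T/q}\one_{\{\zeta>T\}}$. As $\E\psi^q=Tp^{-q}+1$, H\"older's inequality yields
\begin{equation}\label{eq.kappa}
\|\kappa\|_p\ge T(Tp^{-q}+1)^{-1/q}\sim pT^{1/p}.
\end{equation}
Also $\|X\|_{\mathcal S^p}\ge\|\xi\|_p\ge T^{1/p}$. This proves both claims about the upper constants.

{\bf Step 2.} The lower constants in (i). Choose $0=t_0<\dots<t_n=T$ so that all the integrals $\int_{t_i}^{t_{i+1}}e^{s/p}\,ds$ have the same value $2\delta$. Let $f$ be continuous, with $f(0)=-\delta$ and $f'(s)=(-1)^ie^{s/p}$ on $(t_i,t_{i+1})$. Then $|f|\le\delta$ and $f(t_i)=(-1)^{i+1}\delta$. The process
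\[
Z_t:=f(t\wedge\zeta)-f'(\zeta)\one_{\{\zeta\le t\}}
\]
is a bounded martingale with $\|Z\|_{\mathcal S^p}\le\delta+T^{1/p}$. Put $L=U=Z$ before $\zeta$, and $L=-Z^-$, $U=Z^+$ from $\zeta$ on. Then $\xi=f(T)\one_{\{\zeta>T\}}$.

Let $\tau_i:=t_i$ on $\{\zeta>t_i\}$ and $\tau_i:=T$ elsewhere. On $\{\zeta>t_i\}$, the $i$th term of $\widehat V_\pi$ is
\[
\big|e^{-(t_{i+1}-t_i)}f(t_{i+1})-f(t_i)\big|\ge2\delta e^{-2\delta},
\]
because $t_{i+1}-t_i\le2\delta$. Hence $\widehat V_\pi\ge e^{-2\delta}\int_0^{\zeta\wedge T}e^{s/p}\,ds$. Since $\E e^{\zeta\wedge T}=T+1$,
\[
[\Var_p(\widehat L,\widehat U)]^{1/p}\ge pe^{-2\delta}\big((T+1)^{1/p}-1\big).
\]
Now $Z$ lies between $L$ and $U$, and $\|Z\|_{\HH^p}\le\delta+T^{1/p}$. The process $X_t:=Z_t-Z_T\one_{\{\zeta<T\}}\one_{\{t=T\}}$ lies between $\widehat L$ and $\widehat U$. The subtracted term is predictable, so $\||A^X|_T\|_p\le\delta+T^{1/p}$. Letting $n\to\infty$ and then $T\to\infty$ completes the proof of (i).

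{\bf Step 3.} We prove (ii). The pair $L=U=1$ gives equality on the right of \eqref{eq.D}. The pair $L=\one_{[0,T)}$, $U=1$ gives equality on the left.

For \eqref{eq.H1}, let $\Lambda>2$, $T=n\Lambda$ and
\[
L_t:=e^{\Lambda\lfloor t/\Lambda\rfloor}\one_{\{t<\zeta\}},\qquad U_t:=e^t\one_{\{t<\zeta\}}.
\]
Then $L_T=U_T$ and $U$ is a martingale, so $\Var_1(L,U)=0$ and $N_1=\E L^*\le n+1$.

Any $X\in\HH^1$ between the barriers has the form $x(t)\one_{\{t<\zeta\}}$ with $x$ deterministic. The function $y(t):=\E X_t=e^{-t}x(t)$ has total variation at most $\E|A^X|_T$. Since $X^*\ge x(\zeta-)$ on $\{\zeta\le T\}$, we also have $\E X^*\ge\int_0^Ty(t)\,dt$.

Fix $j<n$, and let $m\in[0,1]$ be the infimum of $y$ on $[j\Lambda,(j+1)\Lambda]$. At both endpoints $y=1$, so the variation of $y$ on this interval is at least $2(1-m)$. Also $y(j\Lambda+s)\ge\max(e^{-s},m)$, so its integral over the interval is at least $1-e^{2-\Lambda}+2m$. Adding these bounds over $j$ gives
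\[
\|X\|_{\mathcal H^1}\ge n(3-e^{2-\Lambda}).
\]
It remains to let $n,\Lambda\to\infty$.
\end{proof}

\begin{remark}
Suppose that $\|X\|_{\mathcal S^p}$ is replaced by $\|X_T\|_p$ in the definition of $\|X\|_{\HH^p}$. For $p>1$ this gives an equivalent norm, by Doob's inequality. For this norm the best upper constant in \eqref{eq.Hp} is exactly $p+1$. This follows from \eqref{eq.drift}, the bound $|\xi|\le\Theta$, and Step 1 above.
\end{remark}

\begin{remark}
The range $1\le p<\infty$ cannot be enlarged. Step 1 above is also valid for $p=\infty$, $q=1$. In that case $L^+\le1$, $U^-=0$ and $V_\pi\le1$ for all $\pi$, while \eqref{eq.kappa} becomes $\||A^X|_T\|_\infty\ge T$.

For $0<p<1$, let $\mathcal F_t$ be trivial for $t<T$, and let $F\in\mathcal F_T$ have probability $\varepsilon$. Put $L=0$, $U=1$ on $[0,T)$, and $L_T=U_T=\varepsilon^{-1}\one_F$. A martingale lies between these barriers, so $V_\pi=0$ and $N_p=\varepsilon^{1/p-1}$, which tends to zero with $\varepsilon$. But for every $X$ between them, $X_0$ and $A^X$ are deterministic and $X_0+A^X_T=1$. Hence $\|X^*\|_p+\||A^X|_T\|_p\ge1$.
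\end{remark}

\end{document}
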